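# A short proof of the Baykur–Ishida theorem on four-manifolds without non-singular Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykur and Ishida constructed 4-manifolds that have positive simplicial volume and negative Perelman invariant, satisfy the strict Gromov–Hitchin–Thorpe inequality, and carry no eternal-in-the-future normalized Ricci flow with bounded scalar curvature. We give a short proof of their theorem, including the version with infinitely many smooth structures, with explicit parameters and a stronger inequality. The proof uses no Weyl curvature estimate, no Yamabe invariant, and no exact value of the simplicial volume of a product. The non-vanishing result it needs is proved directly.

## 1. The theorem

Manifolds are closed, connected, oriented and smooth unless otherwise stated. We write $\chi$, $\tau$ and $\|M\|$ for Euler characteristic, signature and simplicial volume. For a metric with scalar curvature $s$, let $\lambda$ be the least eigenvalue of $4d^*d+s$. Perelman's invariant $\bar\lambda(M)$ is the supremum of $\lambda$ over unit-volume metrics. A solution of the normalized Ricci flow is *quasi-non-singular* if it exists for all $t\ge0$ and $s$ is uniformly bounded.

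A 4-manifold $X$ with $b^+>1$ is *admissible* ("BF-admissible" in [BI]) if it has a spin$^c$ structure, with first Chern class $c$, such that:

- **(A1)** its Seiberg–Witten invariant is odd and $c^2=2\chi+3\tau$;
- **(A2)** $b^+-b_1\equiv3\pmod 4$, or equivalently $\chi+\tau\equiv0\pmod 8$;
- **(A3)** $\langle c\cup e\cup e',[X]\rangle\equiv0\pmod 4$ for all $e,e'\in H^1(X;\mathbb Z)$.

We then call $c$ an *admissible class*. By conjugation, $-c$ is one too. The first Chern class of a symplectic manifold with $b^+>1$ satisfies (A1) [W, T].

**Theorem.** *Let $X_1,\dots,X_j$ be admissible, where $j\in\{1,2\}$, and put*
$$a=\sum_{i=1}^j\Big(|2\chi(X_i)-4|+3|\tau(X_i)|+\|X_i\|\Big).$$
*Let $g,h\ge3$ be odd with $n:=(g-1)(h-1)>2a$. Let $\ell_1,\ell_2\ge0$ be integers with $4\ell_1+\ell_2=6n$, and set*
$$M=X_1\#\cdots\#X_j\;\#\;(\Sigma_g\times\Sigma_h)\;\#\;\ell_1(S^1\times S^3)\;\#\;\ell_2\overline{\mathbb{CP}}{}^2 .$$
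*Then:*

1. *$2\chi(M)-3|\tau(M)|>\frac1{64}\|M\|>0$.*
2. *$\bar\lambda(M)\le-16\pi\sqrt n$, and $M$ has no quasi-non-singular solution for any initial metric.*
3. *If $X_j=K3$, the topological manifold $M$ has infinitely many pairwise non-diffeomorphic smooth structures for which (2) holds.*

The main theorem of Baykur and Ishida [BI, Theorems C and D] concerns the same connected sums. It asserts (1) with $1295\pi^2$ in place of $64$, together with (2) and (3) with the bound $\bar\lambda<0$, for infinitely many sufficiently large $g,h,\ell_1,\ell_2$. It shows that the converse of a conjecture of Fang, Zhang and Zhang [FZZ] fails.

Taking $(\ell_1,\ell_2)=(n,2n)$ and letting $g,h\to\infty$ recovers their theorem in full. Section 5 treats the companion results of [BI], whose principal theorems we letter A–I in order of appearance.

### Previous work and what is new

The only earlier proof I know of is that of [BI]. It imports:

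- (a) the non-vanishing theorem of Ishida and Sasahira [IS];
- (b) the space-time integrability of $|\mathring{\rm Ric}|^2$ along the flow [FZZ];
- (c) LeBrun's estimate for $\int(s-\sqrt6|W^+|)^2$ [L2];
- (d) the identification of $\bar\lambda$ with the Yamabe invariant [AIL, IS], and the formula for the latter in terms of $\inf\int s^2$;
- (e) Bucher's computation of $\|\Sigma_g\times\Sigma_h\|$ [Bu];
- (f) the finiteness of the set of all monopole classes [IL].

The proof below quotes none of these. Items (c)–(f) are not needed, and the needed parts of (a) and (b) are proved in place. Two observations make this possible.

First, the summand $\Sigma_g\times\Sigma_h$ can supply all the curvature. Two monopole classes and the Weitzenböck formula exclude the flow when $2\chi+3\tau<8n/3$. A crude bound on $\|M\|$ gives (1) when $2\chi\pm3\tau$ exceed about $3n/2$. We place $2\chi+3\tau$ near $2n$.

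Second, the required non-vanishing has a short proof. Since $n$ is large, reducibles disappear by general position. We also choose spin structures on each factor *before* dividing by the circle, which makes their torus invariance automatic.

The underlying techniques are not new. Detection by spin bordism is due to Sasahira and Ishida–Sasahira [S, IS]. Lemma 2 is due to Witten, LeBrun and Fang–Zhang [W, L1, FZ]; see also [Ko]. Lemma 3 condenses an argument of Hamilton and Fang–Zhang–Zhang [H, FZZ] into one monotone quantity. Changing signs of monopole classes and comparing their divisibilities are devices of Ishida and LeBrun [IL, IL2].

A recent preprint [O] announces Gromov's integral scalar curvature bound for simplicial volume, with a constant depending on the dimension. We do not use it.

## 2. Standard inputs

Besides textbook curvature identities, we use the following facts.

**Simplicial volume** [Gr]. It is additive under connected sum in dimension four and vanishes for $S^1\times S^3$ and $\overline{\mathbb{CP}}{}^2$. For surfaces $A$ and $B$ one has $\|A\|\|B\|\le\|A\times B\|\le6\|A\|\|B\|$, and $\|\Sigma_g\|=4(g-1)$ for $g\ge1$.

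**Spin bordism** [Ki]. The groups $\Omega_1^{\rm Spin}$ and $\Omega_2^{\rm Spin}$ are both $\mathbb Z/2$. They are generated by $S^1$ and $T^2$ with the spin structures given by translation-invariant framings.

**Homotopy K3 surfaces** [GS, §3.3]. For odd $\nu\ge3$, a logarithmic transform of multiplicity $\nu$ on an elliptic K3 surface gives a Kähler surface $K_\nu$ homeomorphic to $K3$. Its first Chern class has square zero and is a nonzero multiple of $\nu-1$ in $H^2(K_\nu;\mathbb Z)$.

**The Bauer–Furuta invariant** [BF]. Let $X$ have a spin$^c$ structure with first Chern class $c$. Its invariant is the stable homotopy class of a based $S^1$-equivariant map of one-point compactifications
$$f:E^+\to W^+,\qquad E=V\oplus\mathbb R^p,\quad W=\mathbb C^q\oplus\mathbb R^{p+b^+}.$$
Here $V$ is a complex vector bundle over the torus $H^1(X;\mathbb R)/H^1(X;\mathbb Z)$, and $V-\mathbb C^q$ is the Dirac index bundle. The circle acts by scalars on $V$ and $\mathbb C^q$, and trivially on the real summands. The families index theorem gives (see [LL])
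$$\operatorname{rk}V-q=\frac{c^2-\tau}8,\qquad c_1(V)=\pm\sum_{\alpha<\beta}\tfrac12\langle c\cup e_\alpha\cup e_\beta,[X]\rangle\,t_\alpha t_\beta. \tag{2.1}$$
In this formula $(e_\alpha)$ is a basis of $H^1(X;\mathbb Z)$, and $(t_\alpha)$ is the dual basis of the first cohomology of the torus.

We use three general properties.

- **(F1)** If the invariant is nonzero, then $c$ is a *monopole class*: the Seiberg–Witten equations have a solution for every metric [IL, §3]. We regard monopole classes as elements of $H^2(X;\mathbb Z)/\text{torsion}$.
- **(F2)** The invariant of a connected sum is the smash product of the invariants [Ba, Theorem 1.1]. In particular, non-vanishing survives connected sum with a spin$^c$ manifold having $b^+=0$ and $c^2=-b_2$. Indeed, the map of such a manifold is stably the identity over a point of its torus [IL, Corollary 8].
- **(F3)** If $b^+>1$ and $c^2=2\chi+3\tau$, then $f$ can be chosen smooth near $f^{-1}(0)$ and transverse to $0$, with $f^{-1}(0)$ a finite union of free orbits. The number of orbits is the Seiberg–Witten invariant mod 2. See [BF], and [BK, §2] for arbitrary $b_1$.

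## 3. Three lemmas

Put $N=\ell_1(S^1\times S^3)\#\ell_2\overline{\mathbb{CP}}{}^2$. Let $c_N$ be the sum of the exceptional classes, so that $c_N$ is characteristic and $c_N^2=-b_2(N)$.

**Lemma 1.** *Let $Y_1,\dots,Y_k$, with $k\in\{2,3\}$, have admissible classes $y_1,\dots,y_k$. Suppose that $\sum_i(b^+-b_1)(Y_i)\ge2$. Then $y_1+\dots+y_k+c_N$ is a monopole class of $Y_1\#\cdots\#Y_k\#N$.*

*Proof.* Choose $f_i:E_i^+\to W_i^+$ as in (F3), and let
$$f=f_1\wedge\dots\wedge f_k:E^+\to W^+,\qquad E=\prod E_i,\quad W=\prod W_i .$$
This map is equivariant for $G=(S^1)^k$. By (A1), its transverse zero set $Z$ is an odd number of free $G$-orbits.

By (F1) and (F2), it suffices to show that $f$ is not stably null-homotopic for the diagonal circle $S^1\subset G$. Suppose it is. After suspending the $f_i$, we may assume that every $q_i$ is even and that there is an $S^1$-equivariant based homotopy $H$ from $f$ to the constant map $\infty$.

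*Spin structures.* By (2.1) and (A1)–(A3), each $V_i$ has even rank and even first Chern class. The second property makes $V_i$ spin. The first makes the scalar circle action lift to the spin structure, because the loop $e^{i\theta}I$ in $SO(2\rho)$ lifts to a closed loop in ${\rm Spin}(2\rho)$ when the complex rank $\rho$ is even. The same holds for $\mathbb C^{q_i}$.

The tangent bundle of $E_i$ is the pullback of $V_i$ plus a trivial bundle with trivial action. Taking products therefore gives $G$-equivariant spin structures on $E$ and $W$. Through $TE|_Z\cong TZ\oplus W$, they induce a $G$-equivariant spin structure on $Z$.

A spin structure equivariant for a free circle action descends to the quotient. Thus $Z/S^1$ is an odd number of copies of the torus $G/S^1$, each with a spin structure to which the translations lift. Translating one spin frame shows that this is the spin structure of an invariant framing. Hence
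$$[Z/S^1]\ne0\quad\text{in }\Omega_{k-1}^{\rm Spin}=\mathbb Z/2. \tag{3.1}$$

*The null-bordism.* The $S^1$-fixed set of $E\times[0,1]$ has dimension $1+\sum(p_i+b_1(Y_i))$. By hypothesis this is less than $\dim W^{S^1}=\sum(p_i+b^+(Y_i))$. So a small equivariant perturbation of $H$, relative to the ends, has no fixed zeros.

Off the fixed set the action is free. There, equivariant maps to $W$ are sections of a vector bundle over the quotient, so we can also make $H$ smooth near its zeros and transverse to $0$.

Now $B=H^{-1}(0)$ is a compact manifold with a free circle action and boundary $Z$. The isomorphism $T(E\times[0,1])|_B\cong TB\oplus W$ gives it an $S^1$-equivariant spin structure extending that of $Z$. So $Z/S^1$ is the spin boundary of $B/S^1$, contradicting (3.1). ∎

Given a metric, write $c^\pm$ for the self-dual and anti-self-dual harmonic parts of a class $c$, and $|c^\pm|$ for their $L^2$ norms. Thus $c^2=|c^+|^2-|c^-|^2$.

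**Lemma 2.** *Let $c$ be a monopole class. Every unit-volume metric with $c^+\neq0$ satisfies*
$$\int s^2\ge32\pi^2|c^+|^2,\qquad \min s\le\lambda\le-\sqrt{32}\,\pi|c^+| .$$

*Proof.* Let $(A,\Phi)$ solve the Seiberg–Witten equations, normalized so that $|F_A^+|^2=|\Phi|^4/8$. Put $Q=(\int|\Phi|^4)^{1/2}$. The harmonic part of $iF_A^+$ is $2\pi c^+$, so $Q^2\ge32\pi^2|c^+|^2>0$. The Weitzenböck formula gives
$$\int\big(4|\nabla_A\Phi|^2+s|\Phi|^2\big)=-Q^2 .$$
Hence $Q^2\le-\int s|\Phi|^2\le Q\,(\int s^2)^{1/2}$, which proves the first claim.

Next use $|\Phi|$ as a test function for $\lambda$. Kato's inequality gives $\big|d|\Phi|\big|\le|\nabla_A\Phi|$, and Cauchy–Schwarz gives $\int|\Phi|^2\le Q$. Therefore $\lambda\le-Q^2/\int|\Phi|^2\le-Q$. Finally, every Rayleigh quotient of $4d^*d+s$ is at least $\min s$. ∎

**Lemma 3.** *Let $M$ be a 4-manifold and $\delta>0$. Suppose every unit-volume metric on $M$ has $\min s\le-2$ and $\int|\mathring{\rm Ric}|^2\ge\delta$, where $\mathring{\rm Ric}$ is the trace-free Ricci tensor. Then $M$ has no quasi-non-singular solution.*

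*Proof.* Suppose there is one. After rescaling the metric and time by a constant, it has volume one and $|s|\le K$ for some $K$. Put $r(t)=\int s$ and $m(t)=\min s$. The evolution equations are
$$\partial_ts=\Delta s+2|\mathring{\rm Ric}|^2+\tfrac12s(s-r),\qquad\partial_t\,d\mu=(r-s)\,d\mu ,$$
with $\Delta=-d^*d$. Since $\int(s-r)^2\le\int(s-m)^2\le2K(r-m)$, we get
$$r'=2\int|\mathring{\rm Ric}|^2-\tfrac12\int(s-r)^2\ \ge\ 2\delta-K(r-m).$$
The function $m$ is locally Lipschitz. Evaluating the first evolution equation at a minimum point gives, for almost every $t$,
$$m'\ge\tfrac12(-m)(r-m)\ge r-m .$$
Thus $(r+Km)'\ge2\delta$ for almost every $t\ge0$. This is impossible, because $|r+Km|\le K+K^2$. ∎

## 4. Proof of the Theorem

The Kähler surface $P=\Sigma_g\times\Sigma_h$ has $\chi=4n$, $\tau=0$ and $b^+-b_1=2n-1$. Its first Chern class $\kappa$ has $\kappa^2=8n$. Since $g$ and $h$ are odd, both $n$ and $\kappa$ are divisible by 4. So $\pm\kappa$ are admissible classes.

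**Part (1).** Put $v=\sum\|X_i\|$. Using $4\ell_1+\ell_2=6n$, we compute
$$
\begin{aligned}
(2\chi+3\tau)(M)&=2n+\sum_i\big((2\chi+3\tau)(X_i)-4\big),\\
(2\chi-3\tau)(M)&=2n+6\ell_2+\sum_i\big((2\chi-3\tau)(X_i)-4\big).
\end{aligned}
$$
Each sum has absolute value at most $a-v<n/2-v$. Hence
$$(2\chi+3\tau)(M)<\tfrac52n,\qquad 2\chi(M)-3|\tau(M)|>\tfrac32n+v. \tag{4.1}$$
Also $\|M\|=\|P\|+v$ and $16n\le\|P\|\le96n$. So $0<\|M\|/64\le\frac32n+v$, which proves (1).

**Part (2).** We have $(b^+-b_1)(X_i)=\frac14(2\chi(X_i)-4)+\frac12\tau(X_i)$. The sum of $b^+-b_1$ over $X_1,\dots,X_j,P$ is therefore at least $2n-1-a\ge2$. Lemma 1 gives two monopole classes $u+\kappa$ and $u-\kappa$ on $M$, where $u$ is the sum of $c_N$ and admissible classes of the $X_i$.

Fix a unit-volume metric. By the triangle inequality, one of these two classes, say $c$, satisfies
$$|c^+|^2\ge|\kappa^+|^2\ge\kappa^2=8n .$$
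Lemma 2 gives
$$\int s^2\ge256\pi^2n,\qquad\min s\le\lambda\le-16\pi\sqrt n .$$
The metric was arbitrary, so $\bar\lambda(M)\le-16\pi\sqrt n$.

The Gauss–Bonnet and signature formulas give
$$4\pi^2(2\chi+3\tau)(M)=\int\Big(2|W^+|^2+\frac{s^2}{24}-\frac{|\mathring{\rm Ric}|^2}2\Big),$$
where $W^+$ now denotes the self-dual Weyl tensor. Dropping that term and using (4.1),
$$\int|\mathring{\rm Ric}|^2\ \ge\ \tfrac1{12}\cdot256\pi^2n-8\pi^2\cdot\tfrac52n\ =\ \tfrac43\pi^2n .$$
Lemma 3 now proves (2).

**Part (3).** For odd $\nu\ge3$, the surface $K_\nu$ is admissible, since it is Kähler with $b_1=0$ and $b^+=3$. Replacing $X_j=K3$ by $K_\nu$ does not change $a$. The resulting manifold $M_\nu$ is therefore homeomorphic to $M$ and satisfies (2).

By Lemma 1, $M_\nu$ has monopole classes $w\pm c_1(K_\nu)$, where $w$ is a fixed class from the other summands. Their common square $w^2$ is independent of $\nu$. Their difference is nonzero and divisible by $\nu-1$.

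A fixed oriented smooth manifold has only finitely many monopole classes of square $w^2$. Indeed, for one fixed metric Lemma 2 bounds $|c^+|$, hence also $|c^-|^2=|c^+|^2-w^2$, and the classes lie in a lattice. Their nonzero differences thus have bounded divisibility.

So each oriented diffeomorphism type occurs among the $M_\nu$ only finitely often. There are only two orientations, so the same holds for unoriented types. This proves (3). ∎

## 5. The companion results

Nothing in this section is needed for the Theorem.

### Einstein metrics

An Einstein metric is a stationary solution of the normalized flow, and $64<81\pi^2$. So our manifolds satisfy $2\chi-3|\tau|>\|M\|/(81\pi^2)>0$, and the smooth structures above carry no Einstein metric. This gives [BI, Theorems F and G].

### Volume entropy

Let $\mu$ denote minimal volume entropy. It is positive when $\|M\|>0$ [Gr]. It is unchanged by connected sum with a nonessential oriented manifold, such as $S^1\times S^3$ or a simply connected manifold [BIS, Theorem 1.1].

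The product of hyperbolic metrics on $P$ has entropy $\sqrt2$ and volume $16\pi^2n$, so $\mu(P)^4\le64\pi^2n$. If the $X_i$ are nonessential, (4.1) gives
$$0<\frac{\mu(M)^4}{54\pi^2}\le\frac{32}{27}n<\frac32n<2\chi(M)-3|\tau(M)| .$$
Theorems H and I of [BI] are the case in which one summand is an admissible simply connected Gompf manifold. That auxiliary summand is therefore unnecessary.

### Admissible building blocks

A *surgered product* is obtained from $\Sigma_g\times\Sigma_h$ by Luttinger surgeries on disjoint tori. Each torus is a product of curves from the standard symplectic bases, or of nearby parallel copies.

A Luttinger surgery removes a neighbourhood $T^2\times D^2$ foliated by Lagrangian tori $T^2\times\{y\}$. It reglues the neighbourhood by a symplectomorphism of a boundary collar that translates each of these tori along itself [ADK]. The result is symplectic, with the same $\chi$ and $\tau$.

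**Proposition** (cf. [BI, Theorem A]). *For odd $g,h\ge1$, every surgered product $X$ with $b^+>1$ is admissible. Every primary Kodaira surface is such a manifold, with $g=h=1$.*

*Proof.* Condition (A1) holds because $X$ is symplectic, and (A2) holds because $\chi+\tau=4(g-1)(h-1)$. For (A3) we show that $c_1(X)$ is divisible by 4.

Choose points $x\in\Sigma_g$ and $x'\in\Sigma_h$ away from the curves. The standard curves form homology bases of the punctured surfaces. So each punctured surface has a nowhere-zero vector field with winding number zero along all of them. The wedge of the two fields trivializes $\det_{\mathbb C}T(\Sigma_g\times\Sigma_h)$ off $(x\times\Sigma_h)\cup(\Sigma_g\times x')$.

Near each surgery torus, this trivialization is homotopic to the one defined by the oriented Lagrangian foliation. The regluing preserves that foliation, so the trivialization extends over the reglued pieces. Hence $c_1(X)$ is Poincaré dual to
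$$(2-2g)[x\times\Sigma_h]+(2-2h)[\Sigma_g\times x'],$$
which is divisible by 4.

Smoothly, a primary Kodaira surface is a principal $T^2$-bundle over $T^2$ with Euler class $(k,0)$ for some $k\ne0$, and it has $b^+=2$ [BHPV, V.5]. View $T^4$ as the trivial bundle whose fibre is a product Lagrangian torus. One $1/k$ Luttinger surgery on a fibre is, up to the sign of $k$, the clutching construction of the required bundle. ∎

The condition $b^+>1$ is part of the definition of admissibility, and [BI] imposes it in the proof of Theorem A. Since $b^+-b_1=2(g-1)(h-1)-1$, it is automatic for $g,h\ge3$ and means $b_1\ge3$ otherwise.

Theorem B of [BI] concerns previously known symplectic manifolds, whose construction we do not repeat. They have $b_1\le1$, $b^+>1$ and $\chi+\tau\equiv0\pmod8$. Their admissibility is immediate, since (A3) is vacuous when $b_1\le1$.
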